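# Painlevé asymptotics for the mKdV hierarchy: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the defocusing modified Korteweg–de Vries hierarchy for real initial data $u_0$ that are of short range at $+\infty$ and arbitrary at $-\infty$. We determine exactly when the solution has a limit in the self-similarity region. With $U(x)=\int_x^\infty u_0$, this happens if and only if the ratio of the integrals of $e^{2U}$ and $e^{-2U}$ over $[-L,0]$ has a limit $e^{4\mu}\in[0,\infty]$ as $L\to\infty$. The limiting profile is then the solution of the Painlevé II hierarchy with parameter $\tanh\mu$. It is of Ablowitz–Segur type if $\mu$ is finite and of Hastings–McLeod type otherwise. For the remaining data we obtain an asymptotic formula and classify all limit profiles. For centred random data, including white noise on a half-line, the profile is the Hastings–McLeod solution with a random sign that flips at a constant rate in the time $\log\log t$.

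## 1. Introduction and main results

The link between dispersive waves and Painlevé transcendents goes back to Ablowitz and Segur [2, 24]. They found that, in the region $|x|\le Mt^{1/3}$, a decaying solution of the modified Korteweg–de Vries (mKdV) equation
$$u_t-6u^2u_x+u_{xxx}=0 \tag{1.1}$$
approaches a self-similar solution whose profile solves the Painlevé II equation. Deift and Zhou [8] proved this for Schwartz data with their nonlinear steepest descent method. Charlier and Lenells [5] carried the expansion to all orders, and Chen and Liu [6] treated weighted Sobolev spaces. We refer to [18] for a proof for small data that avoids integrability, and to [2, 7] for the KdV equation. Painlevé transcendents have also been found in transition regions for step-like and finite-genus backgrounds [14, 15].

Equation (1.1) is the case $n=1$ of the mKdV hierarchy
$$u_t+(-1)^{n+1}\partial_x(\partial_x+2u)\mathcal L_n[u_x-u^2]=0,\qquad n\in\mathbb N, \tag{1.2}$$
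where $\mathcal L_0=\frac12$, $\partial_x\mathcal L_{j+1}[f]=(\partial_x^3+4f\partial_x+2f_x)\mathcal L_j[f]$ and $\mathcal L_{j+1}[0]=0$. The sign in (1.2) makes radiation travel to the left, and is removed by $x\mapsto(-1)^{n+1}x$. We use the self-similar variables
$$\ell=\ell(t)=((2n+1)t)^{\frac1{2n+1}},\qquad v(y,t)=\ell\,u(\ell y,t). \tag{1.3}$$
For Schwartz data, Huang and Zhang [19] expanded $v$ to all orders. Their leading term is an Ablowitz–Segur solution of the Painlevé II hierarchy
$$(-1)^{n+1}(\partial_y+2q)\mathcal L_n[q'-q^2]=yq. \tag{1.4}$$

In all these works the data approach a prescribed background at a prescribed rate. The results are sufficient conditions, and they leave open the underlying question: which data lead to Painlevé asymptotics, which transcendent is selected, and what else can occur? We answer it for all data that are of short range ahead of the wave front. To our knowledge, the answer is new even for $n=1$.

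We build on two lines of earlier work. Rybkin, Grudsky and Remling [16, 17, 23] solved the KdV equation for data with essentially no restriction at $-\infty$. From them we take the splitting of the reflection coefficient and the strict contractivity of the associated Hankel operator. The use of rescaled Weyl functions to prove Tauberian theorems goes back to Kasahara [20]; see also [10]. The same device gives criteria for the universality of Christoffel–Darboux kernels [11, 12].

### 1.1. Main results

We describe the data through their primitives. For $\gamma>0$, let $\mathcal D_\gamma$ be the set of continuous $U:\mathbb R\to\mathbb R$ that are absolutely continuous on $[0,\infty)$ and satisfy
$$U(+\infty)=0,\qquad \int_0^\infty(1+x)^\gamma|U'(x)|\,dx<\infty .$$
The initial datum is the distribution $u_0=-U'$. On the negative half-line it need not decay, be bounded, or even be a function. Convergence in $\mathcal D_\gamma$ means locally uniform convergence of $U$ together with convergence of $U'$ in the weighted norm above. We put $\mathcal D_\infty=\bigcap_\gamma\mathcal D_\gamma$. For $M\ge0$, $\mathcal S_M$ is the Fréchet space of smooth functions on $[-M,\infty)$ all of whose derivatives decay rapidly.

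**Theorem 1.1.** *Let $U\in\mathcal D_\gamma$ with $\gamma>0$.*

*(a) There is a unique function $u$ on $\mathbb R\times(0,\infty)$ with the following property. Whenever the primitives of a sequence of Schwartz data converge to $U$ in $\mathcal D_\gamma$, the corresponding solutions of (1.2) converge to $u$. The convergence is uniform for $x\ge-M$ and $t$ in compact subsets of $(0,\infty)$, for every $M$.*

*(b) If $U\in\mathcal D_\infty$, then $u$ is smooth and solves (1.2) for $t>0$.*

*(c) If $u_0\in\mathcal S_M$ for all $M$, then $u$ is the unique solution of (1.2) with $u(\cdot,0)=u_0$ that is continuous in $t\ge0$ with values in every $\mathcal S_M$.*

From now on $u$ is this solution and $v$ is given by (1.3). To define the Painlevé profiles, let
$$\theta(k)=\frac{k^{2n+1}}{2n+1},\qquad A(y)=\frac1{2\pi}\int_{\mathbb R+i}e^{i(ky+\theta(k))}\,dk .$$
Up to sign, $A$ is the generalized Airy function $\mathrm{Ai}_{2n+1}$. For $F\in\mathcal S_M$ and $x\ge-M$, put $F^x=F(x+\cdot)$. Let $\mathsf H_x=\mathsf H_x[F]$ be the operator on $L^2(0,\infty)$ with kernel $F(x+s+s')$. If $\|\mathsf H_{-M}\|<1$, we set
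$$\mathcal N[F](x)=F(x)+\big\langle F^x,(I-\mathsf H_x^2)^{-1}\mathsf H_xF^x\big\rangle,\qquad x\ge -M. \tag{1.5}$$

We will show that, for $-1\le\rho\le1$, the function
$$q_\rho=\mathcal N[\rho A]$$
is defined on all of $\mathbb R$ and solves (1.4). A standard computation [26] gives $q_\rho^2=-\partial_y^2\log\det(I-\rho^2\mathsf H_y[A]^2)$. So, up to signs, $q_\rho$ is the solution constructed by Cafasso, Claeys and Girotti [4]. It is the generalized Ablowitz–Segur solution for $|\rho|<1$ and the generalized Hastings–McLeod solution for $\rho=\pm1$.

Our main result is stated in terms of
$$I_\pm(L)=\int_{-L}^0e^{\pm2U(x)}\,dx .$$

**Theorem 1.2.** *Let $U\in\mathcal D_\gamma$ with $\gamma>0$. The following are equivalent.*

*(a) $\lim_{t\to\infty}v(y,t)$ exists for all $y$ in some open interval.*

*(b) The limit*
$$\mu=\lim_{L\to\infty}\frac14\log\frac{I_+(L)}{I_-(L)} \tag{1.6}$$
*exists in $[-\infty,+\infty]$.*

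*(c) There is $\rho\in[-1,1]$ such that, for every $M$,*
$$u(x,t)=\ell^{-1}q_\rho(x/\ell)+o(\ell^{-1})\quad\text{as }t\to\infty,\text{ uniformly for }x\ge-M\ell .$$

*In this case $\rho=\tanh\mu$. If $U\in\mathcal D_\infty$, then $v(\cdot,t)\to q_\rho$ in every $\mathcal S_M$.*

The criterion is easy to apply.

- If $U(x)$ has a limit in $[-\infty,\infty]$ as $x\to-\infty$, this limit is $\mu$. For integrable data, $\rho=\tanh\int u_0$.
- If on the left $u_0$ is a nonzero constant, or $c|x|^{-\beta}$ with $c\neq0$ and $\beta\le1$, or stationary ergodic with nonzero mean, then $\rho=\pm1$.
- If on the left $u_0$ is periodic with mean zero, then $e^{4\mu}$ is the ratio of the averages of $e^{2U}$ and $e^{-2U}$ over a period.

When (1.6) does not exist there is still an asymptotic formula. Let $\mathcal H$ be the set of measurable $h:(0,\infty)\to[0,1]$, which is compact and metrizable in the weak-$*$ topology of $L^\infty$. We associate with $U$ the element $h=h_U\in\mathcal H$ determined by
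$$\int_0^{I_+(L)+I_-(L)}h(\xi)\,d\xi=I_+(L),\qquad L\ge0. \tag{1.7}$$
Explicitly, $h=e^{2U(-L)}/(2\cosh 2U(-L))$ at $\xi=I_+(L)+I_-(L)$. The next theorem is modelled on the scaling attractor of Menon and Pego [21].

**Theorem 1.3.** *Formula (4.1) below assigns to each $h\in\mathcal H$ a real-analytic function $Q_h$ on $\mathbb R$. The map $h\mapsto Q_h$ is continuous and injective into every $\mathcal S_M$. For every $U\in\mathcal D_\gamma$ and every $M$,*
$$\lim_{t\to\infty}\ \sup_{y\ge-M}\big|v(y,t)-Q_{h_U(\ell\,\cdot)}(y)\big|=0 . \tag{1.8}$$
*Moreover, there is a datum $u_0$ in all the Sobolev spaces $H^N(\mathbb R)$, supported in $(-\infty,0)$, for which every $Q_h$ is a limit point of $v(\cdot,t)$.*

We next consider disordered data of mean zero. The hypothesis below holds for white noise on the negative half-line, and for step functions with independent, identically distributed values of mean zero and finite positive variance.

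**Theorem 1.4.** *Let $U\in\mathcal D_\gamma$ be random. Suppose that $\lambda^{-1/2}U(-\lambda\,\cdot)$ converges in law in $C[0,\infty)$, as $\lambda\to\infty$, to a driftless Brownian motion $B$ of positive variance. Let $\sigma(c)$ be the sign of $B$ at its first exit from $(-c,c)$. Then, for $0<c_1<\dots<c_N$ and $t\to\infty$,*
$$\big(v(\cdot,t^{c_1}),\dots,v(\cdot,t^{c_N})\big)\longrightarrow\big(\sigma(c_1)q_1,\dots,\sigma(c_N)q_1\big)$$
*in law, for uniform convergence on $[-M,\infty)$. The process $\sigma$ is a symmetric Markov chain with $\mathbb E[\sigma(c)\sigma(c')]=c/c'$ for $c\le c'$.*

Thus the sign of the front flips at rate $1/2$ in the time $\log\log t$. This logarithmic scale is that of Sinai's walk [25], whose relation to Dirac operators with random mass is described in [3].

Expansions to all orders are governed by the Weyl function $S_h$ of Section 2.2.

**Theorem 1.5.** *Let $U\in\mathcal D_\infty$ and $h=h_U$. Suppose that $S_h(k)$ has an asymptotic power series at $k=0$, uniformly in closed subsectors of the upper half-plane, with constant term $\rho$. Then there are smooth functions $v_j$ such that, for all $N$ and $M$,*
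$$v(y,t)=q_\rho(y)+\sum_{j=1}^Nv_j(y)\,\ell^{-j}+O(\ell^{-N-1}),\qquad t\to\infty,$$
*uniformly for $y\ge-M$.*

The hypothesis holds for Schwartz data, which is the case treated in [19]. By Floquet theory it also holds for data that are periodic on the negative half-line.

Finally, the Miura map $V=u^2-u_x$ takes solutions of (1.2) to solutions of the KdV hierarchy $V_t=(-1)^{n+1}\partial_x\mathcal L_{n+1}[-V]$. For this hierarchy the generic front is a single function.

**Corollary 1.6.** *Let $V_0$ be real and locally integrable, with $\int_0^\infty x^N|V_0|\,dx<\infty$ for all $N$. Let $f''=V_0f$ and $f(+\infty)=1$. Suppose that $f>0$ and $\int_{-\infty}^0f^{-2}dx<\infty$, as is the case for every nonzero $V_0\ge0$. Then $U=\log f\in\mathcal D_\infty$ and $u_0^2-u_0'=V_0$, and the solution $V=u^2-u_x$ of the KdV hierarchy satisfies*
$$\ell^2V(\ell y,t)\longrightarrow q_1(y)^2-q_1'(y),\qquad t\to\infty,$$
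*uniformly for $y\ge-M$.*

The decay assumed at $+\infty$ cannot be relaxed to $O(1/x)$. For $n=1$ there are smooth self-similar solutions with such a tail whose profiles solve the inhomogeneous Painlevé II equation [9]. We do not treat the endpoint $\gamma=0$, nonzero backgrounds at $+\infty$, or the region $y\to-\infty$.

### 1.2. Organization of the paper and notation

Section 2 defines the reflection coefficient for general data. Section 3 solves the Marchenko equation in a space adapted to short-range tails. Section 4 finds the asymptotics of the Marchenko kernel, and Section 5 contains the proofs of the main results. We use the following notation.

- $\hat f(k)=\int f(x)e^{-ikx}dx$ and $\langle f,g\rangle=\int_0^\infty fg$. Functions on $(0,\infty)$ are extended by zero.
- $P$ is multiplication by the indicator of $(0,\infty)$. We write $w_+=\max(w,0)$ and $A_w=A(\cdot-w)$.
- $H^1(\mathbb C_+)$ and $H^\infty(\mathbb C_+)$ are the Hardy spaces of the upper half-plane.
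- For $R\in L^\infty(\mathbb R)$, $\mathcal A[R]$ is the distribution with Fourier transform $Re^{i\theta}$.
- The integer $n$ is fixed. Constants may depend on $n$, $M$ and $\gamma$.

## 2. Preliminaries

### 2.1. Inverse scattering for Schwartz data

The spectral problem for (1.2) is
$$\psi_x=\begin{pmatrix}-ik/2&u\\u&ik/2\end{pmatrix}\psi . \tag{2.1}$$
For a real Schwartz potential, let $\psi^-$ be the solution asymptotic to $(e^{-ikx/2},0)^T$ at $-\infty$. The reflection coefficient is
$$r(k)=\lim_{x\to+\infty}e^{-ikx}\,\psi_2^-(x,k)/\psi_1^-(x,k),\qquad k\in\mathbb R. \tag{2.2}$$
We use two classical facts [1, 13]; see also [19, Section 2].

1. The function $r$ is Schwartz and $\sup|r|<1$. If $\hat F=r$, the Marchenko equation gives $u=\mathcal N[F]$.
2. Equation (1.2) has a unique global Schwartz solution, and its reflection coefficient is $r(k)e^{itk^{2n+1}}$.

Since $\mathcal N$ commutes with the scaling $F\mapsto\ell F(\ell\,\cdot)$, these facts give
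$$v(\cdot,t)=\mathcal N[F_\ell],\qquad F_\ell=\mathcal A[r(\cdot/\ell)]. \tag{2.3}$$

### 2.2. The Weyl function

For $h\in\mathcal H$ and $k\in\mathbb C_+$, consider
$$\eta_1'=\tfrac{ik}2\,h\,\eta_2,\qquad \eta_2'=\tfrac{ik}2(1-h)\,\eta_1,\qquad \xi>0. \tag{2.4}$$
The vector $(\eta_2,-i\eta_1)$ solves the trace-normed canonical system with Hamiltonian $\mathrm{diag}(h,1-h)$. The Krein–de Branges theorem [22, Chapters 3 and 5] therefore takes the following form.

**Proposition 2.1.** *Up to a factor, (2.4) has exactly one nonzero solution with $\int_0^\infty((1-h)|\eta_1|^2+h|\eta_2|^2)\,d\xi<\infty$. The function*
$$S_h(k)=\frac{\eta_1(0)-\eta_2(0)}{\eta_1(0)+\eta_2(0)}$$
*is analytic in $\mathbb C_+$, with $|S_h|\le1$ and $S_h(-\bar k)=\overline{S_h(k)}$. The map $h\mapsto S_h$ is injective, and it is continuous for locally uniform convergence in $\mathbb C_+$.*

Rescaling (2.4), and solving it for constant $h=c\in[0,1]$, we obtain
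$$S_{h(\ell\,\cdot)}(k)=S_h(k/\ell),\qquad S_c\equiv\frac{\sqrt c-\sqrt{1-c}}{\sqrt c+\sqrt{1-c}} . \tag{2.5}$$

Suppose that $u_0$ is locally integrable and that $\psi$ solves (2.1) with $u=u_0$. On $x<0$ put
$$\eta_1=e^{U}(\psi_1+\psi_2),\qquad \eta_2=e^{-U}(\psi_1-\psi_2).$$
As functions of $\xi=I_+(-x)+I_-(-x)$, these solve (2.4) with $h=h_U$. The integral in Proposition 2.1 equals $2\int_{-\infty}^0|\psi|^2dx$. Hence, for the solution that is square integrable at $-\infty$, the ratio $\psi_2(0)/\psi_1(0)$ is
$$m=\frac{S_h-\rho_0}{1-\rho_0S_h},\qquad \rho_0=\tanh U(0). \tag{2.6}$$
For general $U\in\mathcal D_\gamma$ we define $m$ by (2.6). It is analytic in $\mathbb C_+$ and $|m|\le1$.

### 2.3. The reflection coefficient for general data

Let $\psi^+$ be the solution of (2.1) on $[0,\infty)$ asymptotic to $(0,e^{ikx/2})^T$ at $+\infty$, and write $\psi^+(0,k)=(-b(k),a(k))^T$. For almost every real $k$ we define
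$$r=\frac{\bar b+\bar a\,m}{a+b\,m}. \tag{2.7}$$
For locally integrable data this is (2.2), with $\psi^-(0)$ replaced by the boundary value of $(1,m)^T$. In particular, it agrees with Section 2.1 for Schwartz data.

**Lemma 2.2.** *Let $U\in\mathcal D_\gamma$ and $h=h_U$. Then $|r|\le1$, $r(-k)=\overline{r(k)}$, and*
$$r=\hat\phi+G .$$
*Here $G\in H^\infty(\mathbb C_+)$, and $\phi$ is real, supported in $[0,\infty)$, with $(1+z)^\gamma\phi\in L^1$. Moreover:*

*(a) $G(k)+\hat\phi(0)-S_h(k)\to0$ as $k\to0$ in $\mathbb C_+$.*

*(b) $\phi$ depends only on $u_0|_{(0,\infty)}$. The dependence is real-analytic in the weighted $L^1$ norms, and also in the unweighted ones.*

*(c) If $U_\nu\to U$ in $\mathcal D_\gamma$, then $G_\nu\to G$ boundedly and locally uniformly in $\mathbb C_+$.*

*Proof.* The Neumann series for $\psi^+$ gives $a=1+c_2+c_4+\cdots$ and $b=c_1+c_3+\cdots$, where
$$c_j(k)=\int_{0<z_1<\dots<z_j}e^{ik(z_j-z_{j-1}+\dots\pm z_1)}\,u_0(z_1)\cdots u_0(z_j)\,dz .$$
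Let $W$ be the Banach algebra of Fourier transforms of functions $f$ supported in $(-\infty,0]$ with $(1+|z|)^\gamma f\in L^1$. The alternating sum in the exponent lies in $[0,z_j]$. So $c_j\in W$, with norm at most $\frac1{j!}\big(\int_0^\infty(1+z)^\gamma|u_0|\big)^j$. Hence $a-1$ and $b$ belong to $W$ and depend analytically on $u_0$.

The function $D=|\psi_2^+|^2-|\psi_1^+|^2$ satisfies $D'=-(\operatorname{Im}k)|\psi^+|^2\le-(\operatorname{Im}k)D$, and $e^{x\operatorname{Im}k}D\to1$ at $+\infty$. Thus $|a|^2-|b|^2\ge1$ in the closed upper half-plane, with equality on $\mathbb R$. It follows that $\Delta=a+bm$ and $1/\Delta$ lie in $H^\infty(\mathbb C_+)$. By Wiener's lemma, $1/a-1\in W$. On $\mathbb R$,
$$1-|r|^2=\frac{1-|m|^2}{|\Delta|^2},\qquad r=\frac{\bar b}{a}+\frac{m}{a\Delta}. \tag{2.8}$$

Write $\bar b/a=\hat\phi+\hat\phi_-$, where $\phi$ and $\phi_-$ are supported in $[0,\infty)$ and $(-\infty,0]$ and both lie in weighted $L^1$. Put $G=\hat\phi_-+m/(a\Delta)$. This gives the decomposition and (b), as the argument also works with $\gamma=0$. The symmetry of $r$ follows from that of $a$, $b$ and $m$.

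We have $a(0)=\cosh U(0)$ and $b(0)=\sinh U(0)$, so $\hat\phi(0)+\hat\phi_-(0)=\rho_0$. Therefore, as $k\to0$,
$$G+\hat\phi(0)=\rho_0+\frac{(1-\rho_0^2)m}{1+\rho_0m}+o(1)=S_h+o(1),$$
which is (a). If $U_\nu\to U$, then $h_{U_\nu}\to h_U$ pointwise, and (c) follows from Proposition 2.1. ∎

The inverse Fourier transform of $G$ is supported in $(-\infty,0]$. For locally integrable data, replacing $u_0$ by $u_0(\cdot+x_0)$ multiplies $r$ by $e^{ikx_0}$. Together with Lemma 2.2(b), this gives the following *locality property*:

> The restriction to $(x_0,\infty)$ of the inverse Fourier transform of $r$ depends only on $u_0|_{(x_0,\infty)}$, through a real-analytic map of $L^1(x_0,\infty)$ into itself.

## 3. Analysis of the Marchenko equation

The function $F_\ell$ in (2.3) need not be square integrable at $+\infty$, so (1.5) has to be extended. Throughout this section $M\ge0$ is fixed and $\varepsilon=\min(\gamma,1)$.

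### 3.1. Oscillatory integrals

**Lemma 3.1.** *If $G\in H^\infty(\mathbb C_+)$, then*
$$\mathcal A[G](y)=\frac1{2\pi}\int_{\mathbb R+i}G(k)e^{i(ky+\theta(k))}\,dk .$$
*This function is entire. Its $j$-th derivative is bounded by $C_j\|G\|_\infty e^{-\operatorname{Re}y}$ for $|\operatorname{Im}y|\le1$. If $G_\nu\to G$ boundedly and pointwise in $\mathbb C_+$, then $\mathcal A[G_\nu]\to\mathcal A[G]$ in $\mathcal S_M$.*

*Proof.* The function $e^{i\theta}$ is bounded in the strip $0\le\operatorname{Im}k\le1$. After pairing with a test function in $C_c^\infty$, we may therefore shift the contour from $\mathbb R$ to $\mathbb R+i$. On that line $|e^{i\theta(k)}|\le Ce^{-(\operatorname{Re}k)^{2n}/2}$. The remaining claims follow by dominated convergence. ∎

**Lemma 3.2.** *The function $A$ is bounded on $\mathbb R$, and its derivatives grow at most polynomially. For $1<p<\infty$, $w\in\mathbb R$ and $\kappa=w_+^{1/2n}$,*
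$$\big\|\widehat{PA_w}-1_{[-\kappa,\kappa]}\,\hat A_w\big\|_{L^p(\mathbb R)}\le C_p .$$

*Proof.* For $w\le1$, Lemma 3.1 gives $|\widehat{PA_w}(k)|\le C/(1+|k|)$, and the estimate follows.

Let $w>1$ and $\vartheta(\zeta)=\theta(\zeta)-w\zeta$. Then $\hat A_w=e^{i\vartheta}$ and $\vartheta'(\zeta)=\zeta^{2n}-\kappa^{2n}$. For real $\xi$, $0<\beta<1$ and $|\tau|\le\beta\big||\xi|-\kappa\big|$, we have
$$|(\xi+i\tau)^{2n}-\xi^{2n}|\le n4^n\beta\,|\xi^{2n}-\kappa^{2n}| .$$
Take $\beta=1/(2n4^n)$. Then $\operatorname{Re}\vartheta'(\xi+i\tau)$ has the sign of $|\xi|-\kappa$ and modulus at least $\frac12\big||\xi|-\kappa\big|$. Integration in $\tau$ gives
$$|e^{i\vartheta(\zeta)}|\le e^{-\beta(|\xi|-\kappa)^2/2}\quad\text{on}\quad\Gamma=\{\zeta=\xi+i\beta(|\xi|-\kappa):\xi\in\mathbb R\}.$$
The same lower bound allows us to deform $\mathbb R+i$ into $\Gamma$. This shows first that
$$A^{(j)}(-w)=\frac1{2\pi}\int_\Gamma(i\zeta)^je^{i\vartheta}\,d\zeta=O(\kappa^j).$$
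Second, for real $k\ne\pm\kappa$, the residue theorem gives
$$\widehat{PA_w}(k)=\frac1{2\pi i}\int_{\mathbb R+i}\frac{e^{i\vartheta(\zeta)}}{k-\zeta}\,d\zeta=1_{[-\kappa,\kappa]}(k)\,e^{i\vartheta(k)}+\frac1{2\pi i}\int_\Gamma\frac{e^{i\vartheta(\zeta)}}{k-\zeta}\,d\zeta .$$
On $\Gamma$ we have $|k-\zeta|\ge c\big(\big||k|-\kappa\big|+\big||\xi|-\kappa\big|\big)$. By Minkowski's inequality, the $L^p$ norm of the last integral is at most $C\int_{\mathbb R}e^{-\beta\tau^2/2}|\tau|^{1/p-1}d\tau<\infty$. ∎

### 3.2. Extension of the map $\mathcal N$

Fix $p\in(1,2)$ whose conjugate exponent satisfies $1/p'\le\varepsilon$. Let $Y=\{f:\hat f\in L^p\}$, with norm $\|\hat f\|_{L^p}$. Then $Y\subset L^{p'}$ by the Hausdorff–Young inequality, and $P$ is bounded on $Y$ by the theorem of M. Riesz. We work in the Banach space
$$X=L^1(0,\infty)+PY .$$
The space $\mathcal S_0$ is dense in $X$. Every $g\in\mathcal S_0$ defines a functional on $X$ with
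$$\|g\|_{X^*}\le\|g\|_{L^\infty}+\|\hat g\|_{L^{p'}} .$$

Let $\mathsf H^{(z)}$ be the operator on the half-line with kernel $A(s+s'-z)$. It maps $X$ and $L^2$ continuously into $\mathcal S_0$. Hence it is compact on $X$, on $L^2$ and on $X\cap L^2$, and it is norm continuous in $z$. Moreover,
$$\mathsf H^{(z)}=PT_zP,\qquad \widehat{T_zf}(k)=\hat A_z(k)\hat f(-k).$$
Since $|\hat A_z|=1$, the norm of $\mathsf H^{(z)}$ is at most $1$ on $L^2$ and at most $C$ on $PY$.

**Lemma 3.3.** *For all real $z$ and $z'$,*
$$\|PA_{z'}\|_{X^*}+\|\mathsf H^{(z)}PA_{z'}\|_X+\|\mathsf H^{(z)}\mathsf H^{(z')}\|_{X\to X}\le C(1+z'_+)^\varepsilon .$$

*Proof.* Let $\kappa=(z'_+)^{1/2n}$. Lemma 3.2 bounds the first term by $C(1+\kappa)^{1/p'}$.

For the second, let $\chi$ equal $1$ on $[-\kappa,\kappa]$, vanish outside $[-\kappa-1,\kappa+1]$, and be linear in between. By Lemma 3.2, $PA_{z'}=g+e$ with $\hat g=\chi\hat A_{z'}$ and $\|e\|_Y\le C$. Now $\widehat{T_zg}=e^{-ik(z-z')}\chi$, so $T_zg$ is a translate of
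$$\frac{\cos\kappa s-\cos(\kappa+1)s}{\pi s^2}.$$
This function has $L^1$ norm at most $C\log(2+\kappa)$. Since $\|PT_ze\|_Y\le C$, the second bound follows.

The operator $\mathsf H^{(z)}\mathsf H^{(z')}$ is uniformly bounded on $PY$. For $f\in L^1(0,\infty)$ we write
$$\mathsf H^{(z)}\mathsf H^{(z')}f=\int_0^\infty f(s')\,\mathsf H^{(z)}PA_{z'-s'}\,ds'$$
and apply the second bound. ∎

Let $E_M$ be the space of restrictions to $[-M,\infty)$ of the functions $A*\omega$, where $\omega$ is a real measure with $\int(1+|z|)^\varepsilon d|\omega|<\infty$. With the quotient norm it is a Banach space, continuously embedded in $C_0[-M,\infty)$. We claim that
$$\|F\|_{E_M}\le C\sum_{j=0}^{4n}\big\|(1+y^2)F^{(j)}\big\|_{L^2(-M-1,\infty)} . \tag{3.1}$$
Indeed, cut off $F$ smoothly on $[-M-1,-M]$ and take $\hat\omega=e^{-i\theta}\hat F$. The right side of (3.1) controls $\hat\omega$ and its second derivative in $L^2$, hence the $L^2$ norm of $(1+z^2)\omega$.

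In particular, $\mathcal S_{M+1}$ maps continuously into $E_M$. The map $z\mapsto A_z$ is continuous into $E_M$, and $\|A_z\|_{E_M}\le(1+|z|)^\varepsilon$.

For $F=A*\omega$ and $x\ge-M$, the operator $\mathsf H_x[F]=\int\mathsf H^{(z-x)}d\omega(z)$ is compact on $L^2$, with norm at most $\|F\|_{E_M}$. This norm is nonincreasing in $x$, because $\mathsf H_x$ is $\mathsf H_{-M}$ composed with a shift. The set
$$\Omega_M=\{F\in E_M:\ \|\mathsf H_{-M}[F]\|_{L^2\to L^2}<1\}$$
is open in $E_M$.

**Proposition 3.4.** *Formula (1.5) extends to a real-analytic map $\mathcal N:\Omega_M\to C_0[-M,\infty)$.*

*Proof.* For $F=A*\omega$ and $x\ge-M$, put
$$\mathsf f_x=\int PA_{z-x}\,d\omega(z),\qquad \mathsf g_x=\iint\mathsf H^{(z-x)}PA_{z'-x}\,d\omega(z)\,d\omega(z'),$$
$$\mathsf K_x=\iint\mathsf H^{(z-x)}\mathsf H^{(z'-x)}\,d\omega(z)\,d\omega(z').$$
By Lemma 3.3 these are Bochner integrals in $X^*$, in $X$, and in the compact operators on $X$. By dominated convergence they are continuous in $x$ and tend to zero as $x\to+\infty$.

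For $f\in\mathcal S_0$, the integral $\mathsf H_xf=\int\mathsf H^{(z-x)}f\,d\omega(z)$ converges in $PY\cap L^2$. Fubini's theorem then gives
$$\langle\mathsf f_x,f\rangle=\langle F^x,f\rangle,\qquad\langle\mathsf g_x,f\rangle=\langle\mathsf f_x,\mathsf H_xf\rangle,\qquad\mathsf K_xf=\mathsf H_x^2f .$$
So the three objects depend only on $F$, and not on the choice of $\omega$. They are bounded linear or quadratic functions of $F\in E_M$, uniformly in $x$. For $F\in\mathcal S_M$ they equal $F^x$, $\mathsf H_xF^x$ and $\mathsf H_x^2$.

Let $F\in\Omega_M$. The operator $\mathsf K_x$ is also compact on $X\cap L^2$. There $I-\mathsf K_x$ is injective, because $\|\mathsf H_x\|<1$ on $L^2$, and hence it is surjective. Consequently $I-\mathsf K_x$ has dense range in $X$. Being Fredholm of index zero, it is invertible on $X$. The inverse is continuous in $x$ and tends to $I$ at $+\infty$, so it is uniformly bounded. We define
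$$\mathcal N[F](x)=F(x)+\langle\mathsf f_x,(I-\mathsf K_x)^{-1}\mathsf g_x\rangle .$$
This is analytic in $F$, because inversion is analytic in the Banach algebra of bounded continuous operator-valued functions of $x$. ∎

Differentiating (1.5), and using $\|\mathsf H_x[F]\|\le\|F\|_{L^1(x,\infty)}$, shows also that $\mathcal N$ is continuous from $\{F\in\mathcal S_M:\|\mathsf H_{-M}\|<1\}$ into $\mathcal S_M$.

### 3.3. Strict contractivity

**Lemma 3.5.** *Let $R=r(\cdot/\ell)$, with $r$ as in (2.7) and $\ell>0$, or let $R=S_h$ with $h\in\mathcal H$. Then $\mathcal A[R]\in\Omega_M$.*

*Proof.* By Lemma 2.2,
$$F_\ell=\mathcal A[r(\cdot/\ell)]=\int_0^\infty\phi(z)A_{z/\ell}\,dz+\mathcal A[G(\cdot/\ell)] . \tag{3.2}$$
So Lemma 3.1 and (3.1) give $\mathcal A[R]\in E_M$ in both cases.

The operator $\mathsf H_{-M}$ is compact, real and symmetric. For real $f\in L^2(0,\infty)$,
$$\langle f,\mathsf H_{-M}f\rangle=\frac1{2\pi}\int_{\mathbb R}R(k)e^{i(\theta(k)-Mk)}\hat f(-k)^2\,dk .$$
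Hence its norm is at most $1$. If the norm equals $1$, an eigenfunction $f\ne0$ satisfies
$$\pm R(k)e^{i(\theta(k)-Mk)}\hat f(-k)^2=|\hat f(-k)|^2\quad\text{a.e.}$$
Since $\hat f(-k)^2$ is a nonzero element of $H^1(\mathbb C_+)$, it is nonzero a.e., and so $|R|=1$ a.e.

If $R=S_h$, put $g(k)=S_h(k)\hat f(-k)^2$. If $R=r(\cdot/\ell)$, then (2.8) gives $|m|=1$ a.e., and (2.7) becomes $r=m|\Delta|^2\Delta^{-2}$. In this case put $g(k)=(m\Delta^{-2})(k/\ell)\,\hat f(-k)^2$. In both cases $g$ is a nonzero element of $H^1(\mathbb C_+)$, and $ge^{i(\theta-Mk)}$ is real on $\mathbb R$. This contradicts Lemma A.1. ∎

## 4. Asymptotic analysis of the Marchenko kernel

By Lemma 3.5 we may define
$$Q_h=\mathcal N\big[\mathcal A[S_h]\big],\qquad h\in\mathcal H. \tag{4.1}$$
By (2.5), for constant $h=c$ we have
$$Q_c=q_\rho,\qquad \rho=\frac{\sqrt c-\sqrt{1-c}}{\sqrt c+\sqrt{1-c}} . \tag{4.2}$$

**Lemma 4.1.** *The set $\{\mathcal A[S_h]:h\in\mathcal H\}$ is compact in $\mathcal S_M$ and in $\Omega_M$. The map $h\mapsto Q_h$ is continuous into $\mathcal S_M$, and each $Q_h$ is real-analytic. If $Q_{h_1}=Q_{h_2}$ on an open interval, then $h_1=h_2$.*

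*Proof.* The map $h\mapsto\mathcal A[S_h]$ is continuous into every $\mathcal S_M$, by Proposition 2.1 and Lemma 3.1. This gives compactness and continuity. By Lemma 3.1, all terms of (1.5) are analytic in the variable near the real axis, so $Q_h$ is real-analytic.

If $Q_{h_1}=Q_{h_2}$ on an interval, they therefore agree on $\mathbb R$. Put $F_j=\mathcal A[S_{h_j}]$ and $\|F\|_*=\sup_{y\ge y_0}e^y|F(y)|$. The norms $\|F_j\|_*$ are bounded independently of $y_0$. For $y\ge y_0$, both $\|F^y\|_{L^2}$ and $\|\mathsf H_y[F]\|$ are at most $e^{-y}\|F\|_*$. For large $y_0$, (1.5) and the equality $\mathcal N[F_1]=\mathcal N[F_2]$ give
$$\|F_1-F_2\|_*\le Ce^{-2y_0}\|F_1-F_2\|_* .$$
So the entire functions $F_1$ and $F_2$ coincide. Hence $S_{h_1}=S_{h_2}$, and $h_1=h_2$ by Proposition 2.1. ∎

**Proposition 4.2.** *Let $U\in\mathcal D_\gamma$ and $h=h_U$. As $\ell\to\infty$,*
$$F_\ell-\mathcal A[S_{h(\ell\,\cdot)}]\to0\quad\text{in }E_M .$$
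*If $U\in\mathcal D_\infty$, the convergence also holds in $\mathcal S_M$.*

*Proof.* Put $D=G+\hat\phi(0)-S_h\in H^\infty(\mathbb C_+)$. By (2.5) and (3.2), the difference equals
$$\int_0^\infty\phi(z)\,(A_{z/\ell}-A)\,dz+\mathcal A[D(\cdot/\ell)] .$$
The first term tends to zero in $E_M$ by dominated convergence, since $\|A_{z/\ell}\|_{E_M}\le(1+z)^\varepsilon$ for $\ell\ge1$. If $U\in\mathcal D_\infty$, it also tends to zero in $\mathcal S_M$. Indeed, $\phi$ then has all moments, and each seminorm of $A_z$ grows polynomially in $z$.

By Lemma 2.2(a), $D(\cdot/\ell)\to0$ boundedly and pointwise in $\mathbb C_+$. So the second term tends to zero in $\mathcal S_{M+1}$ by Lemma 3.1, and hence in $E_M$. ∎

**Proposition 4.3.** *Under the hypotheses of Theorem 1.5 there are real numbers $\alpha_j$ such that, for every $N\ge1$,*
$$F_\ell=\rho A+\sum_{j=1}^N\alpha_j\ell^{-j}A^{(j)}+O(\ell^{-N-1})\quad\text{in }E_M .$$

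*Proof.* Taylor's formula gives an expansion of this form, in $\mathcal S_{M+1}$, for the first term of (3.2).

The functions $a$, $b$ and $\hat\phi_-$ are smooth in the closed upper half-plane. So $G$ inherits from $S_h$ an asymptotic series $\sum g_jk^j$. In the integral for $\mathcal A[G(\cdot/\ell)]$, move the contour to the rays $\arg k=\frac\pi{4n+2}$ and $\arg k=\pi-\frac\pi{4n+2}$. On these rays $e^{i\theta(k)}=e^{-|k|^{2n+1}/(2n+1)}$ and
$$\Big|G(k/\ell)-\sum_{j=0}^Ng_j(k/\ell)^j\Big|\le C|k/\ell|^{N+1}.$$
The monomial $k^j$ contributes $(-i)^jA^{(j)}$. The remainder and each of its derivatives are $O(\ell^{-N-1}(1+|y|)^{-N-2})$ for $y\ge-M-1$, and (3.1) applies. The coefficients are real because $G(-\bar k)=\overline{G(k)}$. The leading one is $\hat\phi(0)+g_0=\rho$, by Lemma 2.2(a). ∎

## 5. Proofs of main results

### 5.1. Proof of Theorem 1.1

We define $v$, and hence $u$, by (2.3). This is legitimate by Lemma 3.5 and Proposition 3.4, and it gives the usual solution for Schwartz data.

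Let $U_\nu\to U$ in $\mathcal D_\gamma$ and $\ell_\nu\to\ell>0$. By Lemma 2.2(b),(c), Lemma 3.1 and (3.2), the corresponding kernels converge to $F_\ell$ in $E_M$. So $(U,t)\mapsto v(\cdot,t)$ is continuous into $C_0[-M,\infty)$. Primitives of $C_c^\infty$ functions are dense in $\mathcal D_\gamma$, and (a) follows.

If $U\in\mathcal D_\infty$, choose such approximations converging in every $\mathcal D_\gamma$. The kernels then converge in $\mathcal S_M$, locally uniformly in $t>0$, and so do the solutions. Passing to the limit in (1.2) proves (b).

For (c), write $u(\cdot,t)=\mathcal N[F(\cdot,t)]$, where $F(\cdot,t)$ has Fourier transform $r(k)e^{itk^{2n+1}}$. Fix $x_0$, and let $w_0$ be a Schwartz function equal to $u_0$ on $(x_0,\infty)$. By the locality property, the reflection coefficients of $u_0$ and $w_0$ differ by $e^{-ikx_0}G$ with $G\in H^\infty(\mathbb C_+)$. At time $t$ their kernels therefore differ by
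$$\ell^{-1}\mathcal A[G(\cdot/\ell)]\big((x-x_0)/\ell\big).$$
By Lemma 3.1, the $j$-th derivative of this function is $O(\ell^{-1-j}e^{-(x-x_0)/\ell})$. Thus, as $t\to0$, it tends to zero in every Schwartz seminorm on $[x_0+1,\infty)$. It follows that $u(\cdot,t)\to u_0$ in every $\mathcal S_M$.

Now let $\tilde u$ be any solution in the stated class. Let $\tilde r(\cdot,t)$ be its reflection coefficient and $\tilde F(\cdot,t)$ the inverse Fourier transform of $\tilde r(\cdot,t)$. Given $x_0$ and $t_0$, take a Schwartz solution that equals $\tilde u$ on $(x_0,\infty)$ at time $t_0$. By (1.2), the two solutions have the same value and the same time derivative in $L^1(x_0,\infty)$ at $t_0$. By the locality property, so do their kernels. Hence
$$\tilde u(\cdot,t)=\mathcal N[\tilde F(\cdot,t)],\qquad\tilde F_t=(-1)^n\partial_x^{2n+1}\tilde F\quad\text{on }\mathbb R .$$
Since $|\tilde r|\le1$, the second equation holds in the sense of tempered distributions. It gives $\tilde r(k,t)=r(k)e^{itk^{2n+1}}$, and so $\tilde u=u$. ∎

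### 5.2. Proofs of Theorems 1.2 and 1.3

By Proposition 4.2, $F_\ell$ is asymptotic to $\mathcal A[S_{h(\ell\,\cdot)}]$, which stays in a compact subset of $\Omega_M$. Since $\mathcal N$ is continuous, (1.8) follows. If $U\in\mathcal D_\infty$, the same argument gives convergence in $\mathcal S_M$. Together with Lemma 4.1, this proves Theorem 1.3 except for its last sentence.

We turn to Theorem 1.2, with $h=h_U$. For $c\in[0,1]$, the weak-$*$ convergence $h(\ell\,\cdot)\to c$ is equivalent to $\xi^{-1}\int_0^\xi h\to c$ as $\xi\to\infty$. By (1.7) this means
$$\frac{I_+(L)}{I_+(L)+I_-(L)}\to c,\qquad L\to\infty. \tag{5.1}$$
If (b) holds, then (5.1) holds with $c=1/(1+e^{-4\mu})$. So (1.8) and (4.2) give (c) with $\rho=\tanh\mu$. Clearly (c) implies (a).

Assume (a), and let $h_1,h_2\in\mathcal H$ be limit points of $h(\ell\,\cdot)$ as $\ell\to\infty$. By (1.8), $Q_{h_1}=Q_{h_2}$ on an interval, so $h_1=h_2$ by Lemma 4.1. Since $\mathcal H$ is compact, $h(\ell\,\cdot)$ converges. Its limit is invariant under all dilations, and is therefore constant. This gives (5.1), and hence (b).

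We check that $q_\rho$ solves (1.4). Choose $U\in\mathcal D_\infty$ with $U(-\infty)=\operatorname{artanh}\rho\in[-\infty,\infty]$. As $\lambda\to\infty$, the solutions $\lambda u(\lambda x,\lambda^{2n+1}t)$ converge to $\ell^{-1}q_\rho(x/\ell)$, locally uniformly with all $x$-derivatives. So the limit solves (1.2), which is the $y$-derivative of (1.4). The constant of integration vanishes because $q_\rho\in\mathcal S_M$.

It remains to construct the datum in Theorem 1.3. Choose a sequence $h_\nu$ that has every element of $\mathcal H$ as a limit point. We may take each $h_\nu$ smooth, with values in $(0,1)$, and equal to $\frac12$ outside a compact subset of $(0,\infty)$. Then $h_\nu=h_{U_\nu}$, where $U_\nu\in C_c^\infty(-\infty,0)$ is defined by
$$e^{4U_\nu(x)}=\frac{h_\nu(\xi)}{1-h_\nu(\xi)},\qquad x=-\int_0^\xi\sqrt{h_\nu(1-h_\nu)}\,d\xi' .$$
Put $U=\sum_\nu U_\nu(\cdot/\lambda_\nu)$. If $\lambda_\nu$ increases fast enough, the following hold:

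- the terms have disjoint supports, and $U'\in H^N(\mathbb R)$ for all $N$;
- the terms after the $\nu$-th vanish on $[-\nu\lambda_\nu,0]$;
- the terms before the $\nu$-th change the integrals $I_\pm$ of $U(\lambda_\nu\,\cdot)$ by at most $1/\nu$.

The function $U(\lambda_\nu\,\cdot)$ corresponds to $h_U(\lambda_\nu\,\cdot)$. By (1.7), the primitives of $h_U(\lambda_\nu\,\cdot)$ and $h_\nu$ therefore differ by at most $3/\nu$ on $[0,\nu]$. So every $h\in\mathcal H$ is a limit point of $h_U(\ell\,\cdot)$, and (1.8) completes the proof. ∎

### 5.3. Proof of Theorem 1.4

By Theorem 1.3, (4.2) and the identity $q_{-1}=-q_1$, it suffices to show that the functions $h_U(\ell(t^{c_j})\,\cdot)$ converge jointly in law to the constants $(1+\sigma(c_j))/2$.

Define $\lambda$ by $2\sqrt\lambda=(\log t)/(2n+1)$, so that $\log\ell(t^c)=2c\sqrt\lambda+O(1)$. Along any sequence $t\to\infty$, Skorokhod's theorem allows us to assume that $\lambda^{-1/2}U(-\lambda\,\cdot)\to B$ locally uniformly, almost surely. Laplace's method then gives, for every $L>0$,
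$$\frac{\log I_\pm(\lambda L)}{2\sqrt\lambda}\longrightarrow\max_{[0,L]}(\pm B).$$

Fix $c$, put $\ell=\ell(t^c)$, and suppose that $\sigma(c)=1$. Almost surely there is $L$, slightly larger than the exit time, with
$$\max_{[0,L]}B>c>\max_{[0,L]}(-B).$$
Hence $I_+(\lambda L)/\ell\to\infty$ and $I_-(\lambda L)/\ell\to0$. By (1.7),
$$\int_0^\xi\big(1-h_U(\ell\xi')\big)\,d\xi'\le I_-(\lambda L)/\ell\qquad\text{for }\xi\le I_+(\lambda L)/\ell .$$
Thus $h_U(\ell\,\cdot)\to1$. In the same way, $h_U(\ell\,\cdot)\to0$ when $\sigma(c)=-1$.

The Markov property of $\sigma$ follows from the strong Markov property of $B$. A Brownian motion started at $c$ leaves $(-c',c')$ through $c'$ with probability $(c+c')/(2c')$. This gives $\mathbb E[\sigma(c)\sigma(c')]=c/c'$. ∎

### 5.4. Proofs of Theorem 1.5 and Corollary 1.6

For Theorem 1.5, insert the expansion of Proposition 4.3 into the Taylor series of $\mathcal N$ at $\rho A\in\Omega_M$. The coefficients $v_j$ are derivatives of (1.5) at $\rho A$ in the directions $A',A'',\dots$, and so they are smooth.

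For Corollary 1.6, note that $f'(x)=-\int_x^\infty V_0f$. So $u_0=-f'/f$ has all moments on $(0,\infty)$, and $u_0^2-u_0'=f''/f=V_0$. By hypothesis, $I_-(L)=\int_{-L}^0f^{-2}$ is bounded. Since $I_+I_-\ge L^2$, we get $\mu=+\infty$. Theorem 1.2 gives $v(\cdot,t)\to q_1$ in $\mathcal S_M$, and $\ell^2V(\ell y,t)=v^2-v_y$.

Finally, if $V_0\ge0$ is nonzero, then $f$ is positive, convex, nonincreasing and not constant. It grows at least linearly at $-\infty$, so the hypotheses hold. ∎

## Appendix A. A vanishing lemma

**Lemma A.1.** *Let $g\in H^1(\mathbb C_+)$ and $x\in\mathbb R$. If $g(k)e^{i(\theta(k)+xk)}$ is real for almost every real $k$, then $g=0$.*

*Proof.* Put $\Psi(k)=g(k)e^{i(\theta(k)+xk)}$ in $\mathbb C_+$ and $\Psi(\bar k)=\overline{\Psi(k)}$. Since $g$ attains its boundary values in $L^1$, Morera's theorem shows that $\Psi$ is entire. The mean value inequality on unit discs gives $|\Psi(k)|\le Ce^{C|k|^{2n+1}}$.

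On the rays $\arg k=\pm\frac{\pi}{8n+4}$, for $|k|\ge1$, we have
$$|\Psi(k)|\le Ce^{-\theta(|k|)/\sqrt2+C|k|}.$$
Hence $\Psi e^{\theta/2}$ is bounded on both rays. The sector between them has opening $\pi/(4n+2)$, so the Phragmén–Lindelöf principle applies to functions of order $2n+1$. It follows that $|g(k)|\le Ce^{-\theta(k)/2}$ for $k>0$. Thus
$$\int_{\mathbb R}\frac{\log|g(k)|}{1+k^2}\,dk=-\infty,$$
which forces $g=0$. ∎
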